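\documentclass[10pt,journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\hv}{\boldsymbol{h}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\wv}{\boldsymbol{w}}

\title{The Exact Delivery Time of Multi-Antenna Coded Caching with Small Caches over Line-of-Sight Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work studies the broadcast channel in which an $L$-antenna transmitter with a library of $N$ files serves $K$ users, each with its own cache of $M$ files. The optimal delivery time of this channel is known for one-shot linear schemes, but for unrestricted delivery it has remained open. We determine it for the line-of-sight channel of a uniform linear array, for all $K>L$, all $M\le N/K$ and almost all user directions. The answer is
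\[
\frac{K}{L}-\frac{K(K+1)-L(L-1)}{2L}\cdot\frac{M}{N}.
\]
It is optimal under uncoded placement when $N\ge K$, and under arbitrary placement when $2N\ge K(K+1)-L(L-1)$. The converse strengthens the acyclic index coding bound by using the fact that each receiver has only one antenna. The scheme places the users on rational curves, writes each multicast message on the intersection of two curves, and delivers the interpolating polynomial by real interference alignment.

For every $L\ge2$ and $K\ge L+2$, the optimum at $M=N/K$ is strictly better than zero-forcing. For instance, three antennas and six users give exactly five degrees of freedom rather than four.
\end{abstract}

\section{Introduction}
Receiver caches and transmit antennas both allow a server to reach several users at once. Caches do so by letting users cancel interference, and antennas by steering interference away. Each of the two gains is well understood on its own. Their best possible combination is not, even at the coarse level of degrees of freedom (DoF).

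\subsection{Coded Caching}
In the setting of Maddah-Ali and Niesen~\cite{MN}, a single link connects a server with $N$ files to $K$ users, each of which stores a fraction $\gamma=M/N$ of the library. When $t=K\gamma$ is an integer, their scheme serves any demand in time $(K-t)/(1+t)$. This corresponds to $1+t$ DoF. For $N\ge K$ the scheme is optimal under uncoded placement~\cite{WTP,YMA1}. Under arbitrary placement it is optimal within a factor of about two, and it is exactly optimal for $t\le1$ when $N\ge K(K+1)/2$~\cite{YMA2}.

\subsection{Multi-Antenna Coded Caching}
With $L$ transmit antennas, zero-forcing raises the DoF to $\min\{K,L+t\}$~\cite{SMK,SCK}. For generic fading and uncoded placement, this value was shown to be within a factor of two of the best one-shot linear scheme in~\cite{NMA}, and exactly optimal in that class in~\cite{LBE}.

\paragraph*{Beyond one-shot delivery}
The one-shot restriction matters. Hachem, Niesen and Diggavi~\cite{HND} used interference alignment over generic fading channels to approach $L(1+t)$ DoF for fixed $t$ and large $K$, and Xu, Tao and Liu~\cite{XTL} combined alignment with zero-forcing. Both works give converses within constant factors. Cao and Tao~\cite{CT} viewed the delivery phase as a broadcast channel with general multicast messages. For single-antenna users their bounds meet when $L=1$ or $L\ge K$, and are within a factor of $L$ otherwise.

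\paragraph*{Exact results}
Parrinello, \"Unsal and Elia~\cite{PUE} found the exact delay under uncoded placement, with unrestricted delivery, when every cache is shared by at least $L$ users. Their converse divides an acyclic index coding bound by $L$. With one user per cache, that bound and the single-user bound give
\begin{equation}\label{eq:cutset}
T\ge\max\Big\{\frac{K-t}{L(1+t)},\;1-\gamma\Big\}.
\end{equation}
For $t=0$ and for $t\ge K-L$, zero-forcing meets~\eqref{eq:cutset}. To our knowledge, the optimal delay between these two extremes has not been determined for any $L\ge 2$.

\paragraph*{Current work}
We determine the optimal delay on the interval $0\le t\le1$, for all $K$ and $L$, when the channel is the line-of-sight channel of a uniform linear array. Neither~\eqref{eq:cutset} nor zero-forcing is tight there once $K\ge L+2$, so both a new converse and a new scheme are needed. The converse holds for every channel in which any $L$ users have independent channel vectors. The scheme relies on the Vandermonde structure of the array. We do not settle the problem for generic fading or for $1<t<K-L$.

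\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $\im=\sqrt{-1}$, and logarithms are in base $2$. We take $\binom{n}{k}=0$ for $k>n$. For a polynomial $Y$ with integer coefficients, $\|Y\|$ is the largest absolute value of a coefficient. Two constants appear throughout:
\begin{align}
D&=K(K-1)+L(L-1),\label{eq:D}\\
\Omega&=\tfrac12\big(K(K+1)-L(L-1)\big)=K^2-\tfrac{D}{2}.\label{eq:Omega}
\end{align}

\subsection{Paper Outline}
Section~\ref{sec:model} defines the problem and Section~\ref{sec:results} states the results. Section~\ref{sec:scheme} gives the scheme and Section~\ref{sec:converse} the converse, each followed by an example. Section~\ref{sec:concl} concludes, and the Appendix (Section~\ref{sec:app}) proves the lemmas.

\section{System Model}\label{sec:model}
A transmitter with $L\ge2$ antennas holds a library $W=(W^1,\dots,W^N)$ of independent uniform files of $F$ bits each. It serves $K$ single-antenna users, where $L<K\le N$.

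\paragraph{Cache placement phase}
Before the demands are known, user $k$ stores a function $Z_k$ of the library, of at most $MF$ bits. The placement is \emph{uncoded} if each $Z_k$ is a fixed subset of the library bits. We set $\gamma=M/N$ and $t=K\gamma$.

\paragraph{Content delivery}
User $k$ requests file $W^{d_k}$, and the demand vector is made public. The transmitter maps the library and the demands to $n$ vectors in $\mathbb{C}^L$ of average power at most $P$. When $\xv$ is sent, user $k$ receives
\begin{equation}
y_k=\hv_k^T\xv+w_k,
\end{equation}
where the noise is $\mathcal{CN}(0,1)$ and is independent across users and time. The user then estimates $W^{d_k}$ from $Z_k$ and its $n$ received symbols. The error probability is the maximum, over demands, of the probability that some user errs.

\paragraph{Line-of-sight channel}
The channel is fixed and known to all nodes. It has the form
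\begin{equation}\label{eq:los}
\hv_k=a_k\big(1,e^{\im\theta_k},\dots,e^{\im(L-1)\theta_k}\big)^T,
\end{equation}
where $a_k\ne0$ is a path gain and $\theta_k\in(-\pi,\pi)$ is the phase step set by the direction of user $k$. If the $\theta_k$ are distinct, any $L$ of these vectors are linearly independent. \emph{Almost every} $\theta=(\theta_1,\dots,\theta_K)$ means every $\theta$ outside a Lebesgue-null set that depends only on $K$ and $L$.

\paragraph{Performance measure}
A delay $T$ is achievable if there is a function $\tau(P)$ with
\[
\limsup_{P\to\infty}\tau(P)\log P\le T
\]
such that, for every large $P$, some sequence of codes with $F\to\infty$ has vanishing error probability and $\limsup n/F\le\tau(P)$. The infimum of the achievable delays is denoted by $T^*(M)$, and by $T_u^*(M)$ when the placement must be uncoded. Clearly $T^*\le T_u^*$. The DoF associated with a delay $T$ is $K(1-\gamma)/T$.

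\section{Main Results}\label{sec:results}

\subsection{Uncoded Placement}
We begin with a converse that holds for all cache sizes.

\begin{theorem}\label{thm:conv}
Suppose that any $L$ of the vectors $\hv_k$ are linearly independent. Then $T_u^*(M)$ is at least the piecewise linear function of $t=KM/N$ that takes the values
\begin{equation}\label{eq:conv}
\frac{K-t}{K}+\frac1L\cdot\frac{\binom{K-L}{t+1}}{\binom Kt}
\end{equation}
at $t=0,1,\dots,K$.
\end{theorem}

\emph{Proof.} See Section~\ref{sec:unc}.\smallskip

The main result is that the first segment of this bound is attained.

\begin{theorem}\label{thm:main}
In the line-of-sight channel~\eqref{eq:los}, for almost every $\theta$ and all $0\le M\le N/K$,
\begin{equation}\label{eq:main}
T_u^*(M)=\frac KL-\frac{K(K+1)-L(L-1)}{2L}\cdot\frac MN.
\end{equation}
\end{theorem}

\emph{Proof.} Achievability is shown in Section~\ref{sec:scheme}. The values of~\eqref{eq:conv} at $t=0$ and $t=1$ are $K/L$ and $D/(2LK)$, and by~\eqref{eq:Omega} the line through them is~\eqref{eq:main}.\smallskip

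\begin{corollary}\label{cor:dof}
At $M=N/K$, for almost every $\theta$, the optimal delay and DoF under uncoded placement are, respectively,
\begin{equation}\label{eq:corner}
\frac{K-1}{2L}+\frac{L-1}{2K}
\quad\text{and}\quad
\frac{2LK(K-1)}{K(K-1)+L(L-1)}.
\end{equation}
This DoF exceeds $L+1$ if and only if $K\ge L+2$.
\end{corollary}

\begin{proof}
Put $M=N/K$ in~\eqref{eq:main}. Since $L\ge2$, the DoF exceeds $L+1$ exactly when $K(K-1)>L(L+1)$.
\end{proof}

\subsection{Arbitrary Placement}
For a large enough library, coding in the caches does not help.

\begin{theorem}\label{thm:coded}
Suppose that any $L$ of the vectors $\hv_k$ are linearly independent and that $N\ge\Omega$. Then, for all $M$,
\begin{equation}
T^*(M)\ge\frac KL-\frac{\Omega}{L}\cdot\frac MN.
\end{equation}
Consequently, in the channel~\eqref{eq:los}, $T^*(M)$ equals~\eqref{eq:main} for almost every $\theta$ and all $M\le N/K$.
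\end{theorem}

\emph{Proof.} The bound is proved in Section~\ref{sec:cod}. The last statement then follows from Theorem~\ref{thm:main}.

\subsection{Interpretation of Results}
\subsubsection{The cost of dedicated caches}
The first term of the delay in~\eqref{eq:corner} is the single-antenna delay divided by $L$. This $L$-fold reduction is what~\cite{PUE} obtains when caches are shared. With dedicated caches it cannot be reached, and the exact penalty at $t=1$ is $(L-1)/(2K)$.

\subsubsection{The gain over zero-forcing}
Let $K\to\infty$ with $L/K\to\rho\in(0,1)$. The DoF in~\eqref{eq:corner} is then asymptotic to $2L/(1+\rho^2)$, while zero-forcing gives $L+1$. Thus a single copy of the library, spread over the users, multiplies the multiplexing gain by $2/(1+\rho^2)$. Table~\ref{tab} gives some finite examples.

\begin{table}[t]
\centering
\caption{Delay at $M=N/K$.}\label{tab}
\begin{tabular}{ccccc}
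\hline
$K$&$L$&Bound~\eqref{eq:cutset}&Optimum&Zero-forcing\\
\hline
6&3&0.833&1.000&1.250\\
8&4&0.875&1.063&1.400\\
20&10&0.950&1.175&1.727\\
30&3&4.833&4.867&7.250\\
\hline
\end{tabular}
\end{table}

\section{Coded Caching Scheme}\label{sec:scheme}
We first achieve the delay $D/(2LK)$ at $M=N/K$, and then cover smaller caches by memory sharing.

\subsection{Description of the General Scheme}
\subsubsection{Cache Placement Phase}
As in~\cite{MN}, each file $W^m$ is split into $K$ equal subfiles $W^m_1,\dots,W^m_K$, and user $k$ stores $W^m_k$ for all $m\in[N]$. This does not depend on the channel.

\subsubsection{Delivery Phase}
For each pair $k\ne l$, the transmitter forms the message
\begin{equation}
X_{kl}=X_{lk}=W^{d_k}_l\oplus W^{d_l}_k
\end{equation}
of $F/K$ bits. User $k$ recovers its file once it knows $X_{kl}$ for all $l\neq k$. It therefore remains to deliver one common message to every pair of users.

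\paragraph*{The channel as polynomial evaluation}
Let $u_k=\tan(\theta_k/2)$, so that $e^{\im\theta_k}=(1+\im u_k)/(1-\im u_k)$. Every complex polynomial $p(v)$ of degree less than $L$ can be written uniquely as
\[
p(v)=\sum_{j=0}^{L-1}x_j(1+\im v)^j(1-\im v)^{L-1-j}.
\]
Sending $\xv=(x_0,\dots,x_{L-1})^T$ gives
\begin{equation}\label{eq:eval}
\hv_k^T\xv=a_k(1-\im u_k)^{1-L}\,p(u_k).
\end{equation}
The users rescale their outputs and separate real and imaginary parts. Each complex channel use then provides two \emph{real uses}. In a real use, the transmitter picks a real polynomial $p$ of degree less than $L$, and user $k$ observes $p(u_k)$ in Gaussian noise of constant variance. The power constraint holds if the coefficients of $p$ are at most a small constant times $\sqrt P$.

\paragraph*{The precoder}
We will regard $u_k$ as the value of a rational function $A_k(z)/B_k(z)$ at an auxiliary point. The curves of users $k$ and $l$ cross at $2L$ values of $z$, and at a crossing the two users see the same signal. This is where their common message is placed.

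Formally, let $A_k(z),B_k(z)$, $k\in[K]$, be polynomials of degree $L$ whose coefficients are independent indeterminates. Denote these $\kappa=2K(L+1)$ indeterminates by $\xi$, and let $\F=\mathbb{Q}(\xi)$. Define
\begin{equation}
\Delta_{kl}=A_kB_l-A_lB_k .
\end{equation}
Let $\mathcal{V}$ be the $\F$-vector space of polynomials
\[
f(v,z)=\sum_{j=0}^{L-1}f_j(z)v^j,\qquad \deg f_j<K(K-1).
\]
For $f\in\mathcal V$, put
\begin{equation}\label{eq:Y}
Y_k(f)=B_k^{L-1}f\Big(\frac{A_k}{B_k},z\Big)=\sum_{j=0}^{L-1}f_jA_k^jB_k^{L-1-j}.
\end{equation}
This is a polynomial in $z$ of degree less than $D$.

\begin{lemma}\label{lem:interp}
For $k\ne l$, the polynomial $\Delta_{kl}$ has degree $2L$ and is coprime to $B_k$ in $\F[z]$. Moreover, for any polynomials $s_{kl}=s_{lk}\in\F[z]$ of degree less than $2L$, there is a unique $f\in\mathcal V$ such that
\begin{equation}\label{eq:interp}
Y_k(f)\equiv B_k^{L-1}s_{kl}\pmod{\Delta_{kl}}\quad\text{for all }k\ne l.
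\end{equation}
The map $(s_{kl})\mapsto f$ is $\F$-linear.
\end{lemma}

\emph{Proof.} See Section~\ref{app:interp}.\smallskip

\begin{remark}
Interpolation at the pairwise intersections of lines is classical~\cite{CY}. Here the degree in $v$ must stay below the number of antennas, and curves of degree $L$ make the dimensions match exactly: $\dim\mathcal V=LK(K-1)=2L\binom K2$.
\end{remark}

\paragraph*{Matching the curves to the channel}
A user observes a single real number, yet it must recover the whole polynomial $Y_k(f)$. Real interference alignment~\cite{MOMK} makes this possible; it was applied to compound broadcast channels in~\cite{GJW}. For $\nu\ge1$, let $\mathcal P_\nu$ be the set of integer polynomials in $(\xi,z)$ of total degree at most $\nu$ in $\xi$ and of degree less than $D$ in $z$. They involve
\begin{equation}
J_\nu=D\binom{\nu+\kappa}{\kappa}
\end{equation}
monomials.

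\begin{lemma}\label{lem:dioph}
For almost every $(u_1,\dots,u_K)\in\mathbb R^K$ there is a point $(\xi^*,z^*)\in\mathbb R^{\kappa+1}$ with the following properties.
\begin{enumerate}
\item At this point, $B_k\ne0$ and $A_k/B_k=u_k$ for all $k$.
\item For every $\nu\ge1$ there is $c_\nu>0$ such that every nonzero $Y\in\mathcal P_\nu$ satisfies $|Y(\xi^*,z^*)|\ge c_\nu\|Y\|^{-J_\nu}$.
\end{enumerate}
\end{lemma}

\emph{Proof.} See Section~\ref{app:dioph}.\smallskip

The map $\theta_k\mapsto u_k$ is a diffeomorphism, so such a point exists for almost every $\theta$. We fix one and make it known to all nodes.

\paragraph*{Transmission}
Fix $\nu\ge1$ and an integer $Q\ge 2$. In one real use, the data for the pair $\{k,l\}$ is a polynomial $s_{kl}(\xi,z)$ of total degree at most $\nu$ in $\xi$ and degree less than $2L$ in $z$, with coefficients in $\{0,\dots,Q-1\}$. It has
\begin{equation}
m_\nu=2L\binom{\nu+\kappa}{\kappa}
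\end{equation}
coefficients.

Write the linear map of Lemma~\ref{lem:interp} as a matrix over $\F$, using monomial bases, and let $\Gamma\in\mathbb Z[\xi]\setminus\{0\}$ clear all its denominators. Let $f$ be the image of $(\Gamma s_{kl})$. Then $f$ has integer coefficients as a polynomial in $(\xi,v,z)$, and
\begin{equation}\label{eq:size}
Y_k(f)\in\mathcal P_{\nu+\nu_0},\qquad \|f\|,\;\|Y_k(f)\|\le C_\nu Q.
\end{equation}
Here $\nu_0$ depends only on $K$ and $L$, and $C_\nu$ does not depend on $Q$ or on the data. The transmitter sends
\begin{equation}
p(v)=\beta\,f(v,z)\big|_{(\xi,z)=(\xi^*,z^*)},\qquad \beta=c\sqrt P/Q,
\end{equation}
where $c>0$ is independent of $P$ and $Q$ and is small enough to meet the power constraint.

\paragraph*{Decoding}
By~\eqref{eq:Y} and Lemma~\ref{lem:dioph}, user $k$ observes a noisy version of
\[
p(u_k)=\beta\,\frac{Y_k(f)}{B_k^{L-1}}\bigg|_{(\xi^*,z^*)}.
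\]
Let $J=J_{\nu+\nu_0}$ and choose $Q=\lfloor P^{1/(2J+4)}\rfloor$. Two different values of the polynomial $Y_k(f)$ differ by a nonzero element of $\mathcal P_{\nu+\nu_0}$ of norm at most $2C_\nu Q$. By Lemma~\ref{lem:dioph}, the corresponding noiseless outputs are at distance at least
\begin{equation}\label{eq:dist}
c'\sqrt P\,Q^{-J-1}\ge c'Q,
\end{equation}
with $c'>0$ independent of $P$. Nearest-point decoding therefore recovers $Y_k(f)$ as a formal polynomial, unless the noise has magnitude at least $c'Q/2$. For every user, this noise event has probability at most some $\eta(P)>0$ with $\eta(P)\to0$.

Finally, \eqref{eq:interp} gives
\[
Y_k(f)\equiv\Gamma B_k^{L-1}s_{kl}\pmod{\Delta_{kl}}.
\]
The factor $\Gamma B_k^{L-1}$ is invertible modulo $\Delta_{kl}$, and $\deg s_{kl}<\deg\Delta_{kl}$. Hence user $k$ obtains $s_{kl}$ for every $l\ne k$.

\subsection{Calculation of Delay}
Over $n$ complex uses, we encode $X_{kl}$ into $2n$ symbols $s_{kl}$ from an alphabet of size $Q^{m_\nu}$, using a code of relative distance greater than $4\eta(P)$. The noise events above are independent across real uses. With probability tending to one as $n\to\infty$, each user suffers them in a fraction at most $2\eta(P)$ of the real uses, and the code corrects these errors.

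By the Gilbert--Varshamov bound, the code can have rate $1-o(1)$ as $P\to\infty$. Each $X_{kl}$ is thus delivered at
\[
(1-o(1))\,2m_\nu\log Q=(1-o(1))\frac{m_\nu}{J+2}\log P
\]
bits per complex use. Since $X_{kl}$ has $F/K$ bits, the delay
\begin{equation}
\frac{J+2}{Km_\nu}=\frac{D\binom{\nu+\nu_0+\kappa}{\kappa}+2}{2LK\binom{\nu+\kappa}{\kappa}}
\end{equation}
is achievable. Letting $\nu\to\infty$ gives $T_u^*(N/K)\le D/(2LK)$.

For $M=0$, define the cyclic intervals
\begin{equation}\label{eq:cyc}
I_k=\{k,k+1,\dots,k+L-1\}\subseteq[K],\quad k\in[K],
\end{equation}
with indices taken modulo $K$. Every element of $[K]$ lies in exactly $L$ of them; this is the wrap-around grouping used in~\cite{PUE}. In round $k$, zero-forcing sends a fraction $1/L$ of its file to each user in $I_k$. The total delay is $K/L$.

For $0\le M\le N/K$, apply the first scheme to a fraction $t$ of every file and the second scheme to the rest. The delay is
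\[
t\,\frac{D}{2LK}+(1-t)\frac KL=\frac KL-\frac\Omega L\cdot\frac MN,
\]
which proves the achievability part of Theorem~\ref{thm:main}.\qed

\subsection{Scheme Example: $K=6$, $L=3$ and $M=N/6$}
There are $15$ pair messages, each of one sixth of a file. The six curves $A_k/B_k$ have degree $3$, and any two of them cross at $6$ values of $z$. Counting dimensions over $\F$, each message occupies $6$ dimensions, for a total of $90$. The precoder produces
\[
f=f_0(z)+f_1(z)v+f_2(z)v^2,\qquad \deg f_j<30,
\]
which also has $90$ coefficients.

User $1$ receives
\[
Y_1(f)=f_0B_1^2+f_1A_1B_1+f_2A_1^2,
\]
which has $D=36$ coefficients. Its residues modulo $\Delta_{12},\dots,\Delta_{16}$ give the five desired messages and account for $30$ of these. The ten undesired messages occupy $60$ dimensions at the transmitter. By~\eqref{eq:interp} they contribute only multiples of $\Delta_{12}\cdots\Delta_{16}$ to $Y_1(f)$, so at user $1$ they fill just the remaining $6$ dimensions.

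A file corresponds to $6\cdot6=36$ dimensions, so the delay is $36/36=1$. Zero-forcing needs $5/4$.

\section{Information Theoretic Converse}\label{sec:converse}
The acyclic bound of~\cite{WTP} orders the users and reveals their caches and files one after another. Its multi-antenna form in~\cite{PUE} compares the resulting sum with the $L$ dimensions of the transmitter. We sharpen it by treating the first $L$ users separately. Each of them must fit all of its missing data into its own single dimension, and what is left of these $L$ dimensions must carry the acyclic sum of the other users. The use of $L$ outputs to reconstruct all the others is familiar from converses for the compound broadcast channel~\cite{WSK}.

\paragraph*{A bound for one ordering}
Let $\sigma$ be a permutation of $[K]$, and suppose that user $\sigma(k)$ requests file $m_k$, where $m_1,\dots,m_K$ are distinct. Put
\[
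U_k=\big(Z_{\sigma(1)},\dots,Z_{\sigma(k)},W^{m_1},\dots,W^{m_k}\big)
\]
and
\begin{align}
S(\sigma,m)={}&\sum_{k=1}^{L}H\big(W^{m_k}\,|\,Z_{\sigma(k)}\big)\nonumber\\
&+\sum_{k=L+1}^{K}H\big(W^{m_k}\,|\,Z_{\sigma(k)},U_{k-1}\big).\label{eq:S}
\end{align}

\begin{lemma}\label{lem:order}
Suppose that any $L$ channel vectors are linearly independent. There is a constant $C$, depending only on the channel, such that every code with power $P\ge1$ and error probability $P_e$ satisfies
\begin{equation}\label{eq:order}
S(\sigma,m)\le n(L\log P+C)+K(1+P_eF)
\end{equation}
for all $\sigma$ and $m$.
\end{lemma}

\emph{Proof.} See Section~\ref{app:order}.\smallskip

\paragraph*{Averaging}
Let $\Psi$ be the average of $S(\sigma,m)/F$ over all permutations $\sigma$ and all tuples $m$ of distinct files. Suppose that $\Psi\ge\psi$ for every admissible placement. Average~\eqref{eq:order}, divide by $F$ and let $F\to\infty$. This gives $\tau(P)(L\log P+C)\ge\psi$, so every achievable delay satisfies
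\begin{equation}\label{eq:psi}
T\ge\psi/L.
\end{equation}
It remains to bound $\Psi$ for the two kinds of placement.

\subsection{Proof of Theorem~\ref{thm:conv}}\label{sec:unc}
Let $x_i$ be the fraction of the library bits that are stored by exactly $i$ users. Then
\[
\sum_{i=0}^Kx_i=1,\qquad\sum_{i=0}^Kix_i\le t.
\]
A bit of $W^{m_k}$ contributes to the $k$th term of~\eqref{eq:S} exactly when it lies in none of the caches on which that term is conditioned. A fixed set of $i$ users avoids $k$ randomly chosen users with probability
\begin{equation}\label{eq:pik}
\pi_k(i)=\frac{\binom{K-k}{i}}{\binom Ki}=\prod_{j=0}^{k-1}\frac{\max\{K-i-j,0\}}{K-j}.
\end{equation}
Each $m_k$ is uniform on $[N]$ and independent of $\sigma$. Hence $\Psi=\sum_ix_i\psi_i$, where
\begin{align}
\psi_i&=L\pi_1(i)+\sum_{k=L+1}^K\pi_k(i)\nonumber\\
&=\frac{L(K-i)}{K}+\frac{\binom{K-L}{i+1}}{\binom Ki}.
\end{align}
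Every factor in~\eqref{eq:pik} is a nonnegative, nonincreasing and convex function of $i$, and these properties pass to products and sums. The piecewise linear interpolation $\psi(\cdot)$ of the $\psi_i$ is therefore nonincreasing and convex. As in~\cite{YMA1,PUE}, Jensen's inequality gives $\Psi\ge\psi(t)$, and~\eqref{eq:psi} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:coded}}\label{sec:cod}
For coded caches we adapt the argument of Yu, Maddah-Ali and Avestimehr~\cite{YMA2}, which combines Han's inequality with the independence of the files.

\begin{lemma}\label{lem:coded}
If $N\ge\Omega$, then every placement satisfies $\Psi\ge K-\Omega M/N$.
\end{lemma}

\emph{Proof.} See Section~\ref{app:coded}.\smallskip

Together with~\eqref{eq:psi}, this proves Theorem~\ref{thm:coded}.\qed

\subsection{Example for $K=6$, $L=3$ and $M=N/6$}
Consider the placement of Section~\ref{sec:scheme} and the natural order of the users. Users $1,2,3$ each miss $5/6$ of a file. User $4$ contributes the two subfiles stored by users $5$ and $6$, user $5$ contributes one subfile, and user $6$ contributes none. Thus
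\[
3T\ge3\cdot\frac56+\frac26+\frac16=3,
\]
which matches the scheme. The plain acyclic sum would count only $5/6$, $4/6$ and $3/6$ for the first three users, and would give $T\ge5/6$. By Theorem~\ref{thm:conv} no other uncoded placement does better, and by Theorem~\ref{thm:coded} no placement at all does better once $N\ge18$.

\section{Conclusions}\label{sec:concl}
We have determined the optimal delay of multi-antenna coded caching over line-of-sight channels for all numbers of users and antennas, in the range where the caches jointly hold at most one copy of the library. The optimum is linear in the cache size. For $K\ge L+2$ and $M>0$, it lies strictly between the previous converse and the delay of zero-forcing with memory sharing.

The result concerns DoF only: the scheme needs exact channel knowledge and approaches its limit at very high SNR. Two questions remain open. The first is whether~\eqref{eq:main} also holds for generic channel matrices, where the converse applies but the reduction~\eqref{eq:eval} does not in general. The second is whether Theorem~\ref{thm:conv} is tight for $1<t<K-L$.

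\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:interp}}\label{app:interp}
We use twice the following fact. If a matrix over $\mathbb Z[\xi]$ has full column rank after some substitution of numbers for $\xi$, then it has full column rank over $\F$.

\paragraph*{Coprimality}
Fix $k$, and substitute $A_k=1$, $B_k=z^L$, and $A_l=z^L$, $B_l=l$ for $l\ne k$. Then $\Delta_{kl}=l-z^{2L}$. The polynomials $B_k$ and $\Delta_{kl}$, $l\ne k$, keep their full degrees $L$ and $2L$, and no two of them share a root. Their Sylvester matrices are thus nonsingular. It follows that, over $\F$, each $\Delta_{kl}$ has degree $2L$, and $B_k$ and the $\Delta_{kl}$, $l\ne k$, are pairwise coprime.

\paragraph*{Reduction to injectivity}
In the ring $\F[z]/(\Delta_{kl})$, both $B_k$ and $B_l$ are invertible and $A_kB_k^{-1}=A_lB_l^{-1}$. By~\eqref{eq:Y},
\[
B_k^{1-L}Y_k(f)=B_l^{1-L}Y_l(f)
\]
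in this ring. Call this common value $\Phi_{kl}(f)$. Condition~\eqref{eq:interp} says that $\Phi_{kl}(f)=s_{kl}$ for all $k<l$. The linear map
\[
\Phi:\mathcal V\to\bigoplus_{k<l}\F[z]/(\Delta_{kl})
\]
is between spaces of the same dimension $LK(K-1)$, so it suffices to show that it is injective.

Let $\Phi(f)=0$ and put $r=K-L$. By coprimality,
\begin{equation}\label{eq:g}
Y_k(f)=g_k\prod_{l\ne k}\Delta_{kl}
\end{equation}
for some $g_k\in\F[z]$ with
\begin{equation}\label{eq:degg}
\deg g_k<D-2L(K-1)=r(r-1).
\end{equation}
We show that all $g_k$ vanish. This is enough, because $f$ then has the $K$ distinct roots $\lambda_k=A_k/B_k$ as a polynomial in $v$ over $\F(z)$, while its degree in $v$ is less than $L$.

If $r=1$, then~\eqref{eq:degg} already gives $g_k=0$. So let $r\ge2$.

\paragraph*{Parity checks}
For $0\le i<r$, the polynomial $v^if$ has degree at most $K-2$ in $v$. The coefficient of $v^{K-1}$ in its Lagrange interpolation at $\lambda_1,\dots,\lambda_K$ is therefore zero:
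\[
\sum_{k=1}^K\frac{\lambda_k^i\,f(\lambda_k,z)}{\prod_{l\ne k}(\lambda_k-\lambda_l)}=0.
\]
We have $f(\lambda_k,z)=B_k^{1-L}Y_k(f)$ and
\[
\prod_{l\ne k}(\lambda_k-\lambda_l)=\frac{\prod_{l\ne k}\Delta_{kl}}{B_k^{K-2}\prod_{l=1}^KB_l}.
\]
Substituting~\eqref{eq:g} and dividing by $\prod_lB_l$ yields
\begin{equation}\label{eq:syz}
\sum_{k=1}^Kg_kA_k^iB_k^{r-1-i}=0,\qquad i=0,\dots,r-1.
\end{equation}
Under the degree bound~\eqref{eq:degg}, this is a homogeneous linear system in the coefficients of the $g_k$, with a matrix over $\mathbb Z[\xi]$. It remains to find one substitution for which the system has only the zero solution.

\paragraph*{A cyclic substitution}
With the intervals $I_k$ of~\eqref{eq:cyc}, take
\[
B_k=\prod_{j\in I_k}(z-j),\qquad A_k=kB_k.
\]
Let $g_1,\dots,g_K\in\mathbb Q[z]$ satisfy~\eqref{eq:degg} and~\eqref{eq:syz}, and put $G_k=g_kB_k^{r-1}$. Then
\[
\deg G_k<r(r-1)+L(r-1)=K(r-1),
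\]
and~\eqref{eq:syz} becomes
\begin{equation}\label{eq:vdm}
\sum_{k=1}^Kk^iG_k=0,\qquad i=0,\dots,r-1.
\end{equation}
Fix $j\in[K]$. The $L$ polynomials $G_k$ with $j\in I_k$ are divisible by $(z-j)^{r-1}$. Any $r$ columns of the Vandermonde matrix in~\eqref{eq:vdm} are independent, so the other $r$ polynomials are linear combinations of these $L$ with constant coefficients. They are then divisible by $(z-j)^{r-1}$ as well.

Thus every $G_k$ is divisible by $\prod_{j=1}^K(z-j)^{r-1}$, which has degree $K(r-1)$. Hence $G_k=0$ and $g_k=0$ for all $k$.\qed

\subsection{Proof of Lemma~\ref{lem:dioph}}\label{app:dioph}
We use the following theorem of Kleinbock and Margulis~\cite[Theorem~A and Conjecture~H$_1$]{KM}.

\emph{Let $1,\varphi_1,\dots,\varphi_e$ be real analytic functions on a domain of a Euclidean space, linearly independent over $\mathbb R$. Then for almost every point $x$ and every $\varepsilon>0$, there are only finitely many $q\in\mathbb Z^e$ such that}
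\[
\Big|q_0+\sum_{i=1}^eq_i\varphi_i(x)\Big|\le\big(\max_{i\ge1}|q_i|\big)^{-e(1+\varepsilon)}
\]
\emph{for some $q_0\in\mathbb Z$.}

Apply it to the $e=J_\nu-1$ nonconstant monomials of $\mathcal P_\nu$, with $\varepsilon=1/e$. For almost every $(\xi,z)$, all but finitely many $Y\in\mathcal P_\nu$ then satisfy $|Y(\xi,z)|\ge\|Y\|^{-J_\nu}$. Almost every point is also a zero of no nonzero integer polynomial, so the finitely many nonzero exceptions can be absorbed into $c_\nu$. Taking a countable union over $\nu$, the set $\mathcal E$ of points that violate the second property of the lemma is null.

Let $\xi'$ be $\xi$ without the constant coefficients of $A_1,\dots,A_K$, and let $\mathcal O$ be the nonempty open set of pairs $(\xi',z)$ with $B_k(z)\ne0$ for all $k$. Replace the constant coefficient of each $A_k$ by the coordinate $u_k=A_k(z)/B_k(z)$. This is a diffeomorphism from $\{(\xi,z):(\xi',z)\in\mathcal O\}$ onto $\mathbb R^K\times\mathcal O$, so it maps the part of $\mathcal E$ in its domain to a null set. By Fubini's theorem, for almost every $u\in\mathbb R^K$ there is $(\xi',z)\in\mathcal O$ for which $(u,\xi',z)$ lies outside that null set. The corresponding point $(\xi^*,z^*)$ has both properties.\qed

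\subsection{Proof of Lemma~\ref{lem:order}}\label{app:order}
Relabel the users and files so that $\sigma(k)=m_k=k$. Let $\yv_k$ and $\wv_k$ be the output and noise sequences of user $k$, and write $\yv_{<k}=(\yv_1,\dots,\yv_{k-1})$ and $\yv=(\yv_1,\dots,\yv_K)$. With $\epsilon=1+P_eF$, Fano's inequality gives $H(W^k|\yv_k,Z_k)\le\epsilon$. The channel input and the caches are functions of $W$.

For $k\le L$,
\begin{align}
&n\log(1+\|\hv_k\|^2P)\ge I(W;\yv_k)\nonumber\\
&\quad=I(Z_k,W^k;\yv_k)+I(W;\yv_k|Z_k,W^k)\nonumber\\
&\quad\ge H(W^k|Z_k)-\epsilon+h(\yv_k|Z_k,W^k)-h(\wv_k)\nonumber\\
&\quad\ge H(W^k|Z_k)-\epsilon+h(\yv_k|U_L,\yv_{<k})-h(\wv_k)\nonumber\\
&\quad=H(W^k|Z_k)-\epsilon+I(W;\yv_k|U_L,\yv_{<k}).\label{eq:first}
\end{align}
The last inequality holds because $U_L$ contains $(Z_k,W^k)$.

For $k>L$, write $\hv_k=\sum_{j\le L}\alpha_{kj}\hv_j$. The sequence $\yv_k-\sum_{j\le L}\alpha_{kj}\yv_j$ consists of noise only. Therefore
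\begin{equation}\label{eq:later}
I(W;\yv_k|U_L,\yv_{<k})\le n\log\Big(1+\sum_{j\le L}|\alpha_{kj}|^2\Big).
\end{equation}
Adding~\eqref{eq:first} over $k\le L$ and~\eqref{eq:later} over $k>L$ gives
\begin{align}
&\sum_{k\le L}H(W^k|Z_k)+I(W;\yv|U_L)\nonumber\\
&\qquad\le n(L\log P+C)+L\epsilon.\label{eq:sum}
\end{align}
There are finitely many orderings, so one constant $C$ serves all of them.

Finally, by the chain rule and Fano's inequality,
\begin{align*}
I(W;\yv|U_L)&\ge\sum_{k>L}I(Z_k,W^k;\yv|U_{k-1})\\
&\ge\sum_{k>L}I(W^k;\yv|Z_k,U_{k-1})\\
&\ge\sum_{k>L}\big(H(W^k|Z_k,U_{k-1})-\epsilon\big).
\end{align*}
Substituting this into~\eqref{eq:sum} proves~\eqref{eq:order}.\qed

\subsection{Proof of Lemma~\ref{lem:coded}}\label{app:coded}
Let $g(k,j)$ be the entropy of $k$ caches given $j$ files, divided by $F$ and averaged over all choices of the caches and the files. It has two properties.
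\begin{enumerate}
\item By Han's inequality~\cite[Sec.~17.6]{CovT}, $g(k,j)/k$ is nonincreasing in $k$.
\item The difference $g(k,j)-g(k,j+1)$ is the average normalized mutual information between $k$ caches and one file, given $j$ other files. Since the files are independent, it is nondecreasing in $j$. Also $g(k,N)=0$.
\end{enumerate}
For $k\in[K]$ define
\[
b_k=\frac{g(k,k-1)}{k},\qquad\delta_k=\frac{g(k,k-1)-g(k,k)}{k}.
\]
Then $b_1\le M$, and averaging~\eqref{eq:S} gives
\begin{equation}\label{eq:psicoded}
\Psi=K-L\delta_1-\sum_{k=L+1}^Kk\delta_k.
\end{equation}
The two properties imply
\begin{align}
\delta_k&\le b_k/(N-k+1),\label{eq:p1}\\
b_{k+1}&\le g(k,k)/k=b_k-\delta_k\qquad(k<K),\label{eq:p2}\\
b_{L+1}&\le g(1,L)\le b_1-L\delta_1.\label{eq:p3}
\end{align}

Let $e_k=k+(k+1)+\dots+K$, so that $\Omega=L+e_{L+1}$. We claim that
\begin{equation}\label{eq:ind}
\sum_{j=k}^Kj\delta_j\le\frac{e_kb_k}{N-k+1},\qquad L<k\le K.
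\end{equation}
For $k=K$ this is~\eqref{eq:p1}. For $L<k<K$, downward induction and~\eqref{eq:p2} bound the left side by
\[
k\delta_k+\frac{e_{k+1}(b_k-\delta_k)}{N-k}.
\]
Since $N\ge\Omega\ge k+e_{k+1}$, this expression is nondecreasing in $\delta_k$. Inserting~\eqref{eq:p1} turns it into the right side of~\eqref{eq:ind}, which proves the claim.

Now~\eqref{eq:ind} with $k=L+1$ and~\eqref{eq:p3} give
\[
L\delta_1+\sum_{k=L+1}^Kk\delta_k\le L\delta_1+\frac{e_{L+1}(b_1-L\delta_1)}{N-L}.
\]
The right side is nondecreasing in $\delta_1$ because $N-L\ge e_{L+1}$. Inserting $\delta_1\le b_1/N$ bounds it by
\[
\frac{(L+e_{L+1})b_1}{N}\le\frac{\Omega M}{N}.
\]
By~\eqref{eq:psicoded}, the lemma follows.\qed

\end{document}
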